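# Exact Quantum Phase Space Description of Hassan–Rosen Bigravity Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassan–Rosen (HR) bigravity describes a massless and a massive spin-2 field. Its phase space quantum cosmology has been studied for the minimal model, with the ratio of the scale factors fixed by hand and with numerical Vilenkin and Linde Wigner functions. Here the second-class constraints on the dynamical branch of the minisuperspace are solved for arbitrary couplings, curvature and matter. The reduction degenerates exactly at the Higuchi bound. For vacuum energy, the Hartle–Hawking, Vilenkin and Linde Wigner functions are then obtained analytically in a logarithmic chart. In flat space they are given by one Meijer function, for every factor ordering. In curved space they are given by an explicit convergent series, for the Airy ordering. The flat minimal model is also solved for every fluid with $-1<\omega<1$, where the ratio of the scale factors evolves. A uniform classical limit is proved in flat space. Finally, among several de Sitter vacua, the tunneling condition favors one that satisfies the Higuchi bound, while the no-boundary condition favors one that violates it.

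**Keywords:** bigravity, quantum cosmology, Dirac bracket, deformation quantization, Wigner functions

## 1 Introduction

General relativity describes a massless spin-2 field, and cosmic acceleration is one motive for asking whether gravity also contains a massive one. Generic nonlinear mass terms propagate a ghost. The potential of de Rham, Gabadadze and Tolley [1] avoids it, and Hassan and Rosen [2] extended the construction to two dynamical metrics.

A Friedmann–Lemaître–Robertson–Walker (FLRW) universe in this theory has two scale factors $a,b$. It also has two Hamiltonian constraints, whose consistency produces a third [3]. The helicity-0 graviton is healthy only if a generalized Higuchi bound holds [4,5], and two branches of de Sitter solutions can merge where the bound is saturated [6].

In quantum cosmology the state is a solution of the Wheeler–DeWitt equation, selected by a boundary condition such as those of Hartle and Hawking [7], Vilenkin [8] or Linde [9]. For bigravity, Zhang, Sasaki and Yeom [10] computed the homogeneous instantons. Darabi and Mousavi [11] obtained a Wheeler–DeWitt equation for the minimal model by inserting a constant $b/a$ in the Hamiltonian.

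Wigner functions allow these states to be compared with classical trajectories. Habib [12] found the Hartle–Hawking Wigner function of de Sitter minisuperspace by letting $a^2$ range over the whole line. On the physical half-line, Cordero, García-Compeán and Turrubiates [13] treated the three boundary conditions numerically. Vera-Hernández [14] carried this program over to flat minimal bigravity with vacuum energy. That work computes the three functions numerically for one ordering and proposes an Airy formula for the Hartle–Hawking case.

Closed forms are known for the Liouville potential [15], and for the related Kantowski–Sachs, string and Taub cosmologies [13,16]. Fracalossi [17] treats fluid cosmologies by embedding the half-line in the line. To my knowledge, the bigravity minisuperspace has not been quantized with its Dirac bracket, and the Vilenkin and Linde Wigner functions of a closed de Sitter universe have not been obtained analytically. The aim of this work is to do both, and to remove the restrictions of [14] to one model, flat space and constant $b/a$.

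Sec. 2 solves the constraints (Result 1) and quantizes the reduced system. Sec. 3 defines the star product and the Wigner function. Sec. 4 derives the exact Wigner functions (Results 2–4), their classical limit (Result 5) and the relation between boundary conditions and the graviton mass (Result 6). Sec. 5 gives the conclusions and limitations.

## 2 Canonical Quantization of Bigravity Cosmology

### 2.1 Hamiltonian formalism

With the graviton mass scale absorbed in the couplings $\beta_n$, the HR action is

$$
S=\frac{M_g^2}{2}\int\!\sqrt{-g}\,R^{(g)}+\frac{M_f^2}{2}\int\!\sqrt{-f}\,R^{(f)}-3M_g^2\int\!\sqrt{-g}\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)+S_m .
$$

The $e_n$ are the elementary symmetric polynomials, and matter couples minimally to $g$. A constant rescaling of $f$ and of the $\beta_n$ sets $M_f=M_g$.

Take two FLRW metrics with lapses $N,M$, scale factors $a,b>0$, common curvature $\kappa$ and comoving volume $\mathcal V$. The overall factor $3M_g^2\mathcal V$ of the action is absorbed in $\hbar$. Put $\sigma=b/a$ and

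$$
U=\beta_0+3\beta_1\sigma+3\beta_2\sigma^2+\beta_3\sigma^3,\qquad
V=\beta_1+3\beta_2\sigma+3\beta_3\sigma^2+\beta_4\sigma^3,\qquad
J=\beta_1+2\beta_2\sigma+\beta_3\sigma^2 .
$$

The Hamiltonian is $NC_g+MC_f$, with constraints

$$
C_g=-\frac{p_a^2}{4a}-\kappa a+a^3(U+\mathcal E),\qquad C_f=-\frac{p_b^2}{4b}-\kappa b+a^3V. \tag{1}
$$

Here $\mathcal E(a,Z)$ is the matter energy density and $Z$ denotes the canonical matter variables. A Schutz fluid with equation of state parameter $\omega$ has $\mathcal E=Ea^{-3(1+\omega)}$, where $E$ is the conserved momentum conjugate to the fluid time.

Define the following functions of $\sigma$:

$$
H^2=\frac V\sigma,\qquad \Lambda=\frac{H^2}{1+\sigma^2},\qquad R=H^2-U,\qquad m_{\rm eff}^2=\frac{3J(1+\sigma^2)}{\sigma},\qquad \Delta=m_{\rm eff}^2-2H^2 .
$$

On a de Sitter solution, $H^{-1}$ is the radius and $m_{\rm eff}$ is the Fierz–Pauli mass. The strict generalized Higuchi bound [4] is $\Delta>0$. The identities $U'=3J$ and $\sigma V'=3(V-J)$ give

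$$
R'=-\frac{\Delta}{\sigma},\qquad \Lambda'=-\frac{\Delta}{\sigma(1+\sigma^2)^2}. \tag{2}
$$

Since $\partial_b(a^3U)=\partial_a(a^3V)=3a^2J$, the constraints satisfy

$$
\{C_g,C_f\}=3a^2J\chi,\qquad \chi=\frac{p_a}{2a}-\frac{p_b}{2b}.
$$

On the dynamical branch, $J\neq0$, their preservation therefore requires $\chi=0$. On $C_f=0$ one has $p_b^2/4b^2+\kappa=a^2H^2$, so

$$
\{C_f,\chi\}=\frac{3aJ}{2}+\frac1{2b}\Big(\frac{p_b^2}{4b^2}+\kappa-a^2V'\Big)=\frac{a\Delta}{2\sigma}. \tag{3}
$$

If $\Delta\ne0$, the pair $(C_f,\chi)$ is second class. Preservation of $\chi$ then fixes $M/N$, and there are no further constraints. The Dirac bracket is the Poisson bracket of the symplectic form restricted to $C_f=\chi=0$ [18].

On this surface let $p=p_a/2a=p_b/2b=-\dot a/N$. Then

$$
p_a\,da+p_b\,db=p\,dq,\qquad q=a^2+b^2, \tag{4}
$$

and $C_f=0$ becomes

$$
\Lambda(\sigma)=\frac{p^2+\kappa}{q}. \tag{5}
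$$

By (2), $\Lambda$ is invertible on any interval where $\Delta\neq0$. There $(q,p)$ determine $\sigma$, then $a^2=q/(1+\sigma^2)$, and hence all the original variables. Finally $C_g=a^3(\mathcal E-R)$ on this surface. This proves the following.

**Result 1.** *Take any $\beta_n$, any $\kappa$ and any homogeneous matter minimally coupled to $g$. Let $I$ be an interval of $\sigma$ on which $J\Delta\ne0$. Then $(q,p,Z)$, with $q>0$ and $(p^2+\kappa)/q\in\Lambda(I)$, are global canonical coordinates for the Dirac bracket on the sector $\sigma\in I$. The only remaining constraint is*

$$
\mathcal E(a,Z)=R(\sigma). \tag{6}
$$

*The pair $(C_f,\chi)$ ceases to be second class exactly where $m_{\rm eff}^2=2H^2$.*

The variable $q$ generalizes the variable $a^2$ used in general relativity [19].

The minimal model of [11,14] has $\beta_0=-2\mu^2$, $\beta_1=-\beta_4=2\mu^2/3$ and $\beta_2=\beta_3=0$. For it,

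$$
\Delta=\beta_1\frac{1+3\sigma^2+2\sigma^3}{\sigma},\qquad
\Lambda=\beta_1\frac{1-\sigma^3}{\sigma(1+\sigma^2)},\qquad
R=\beta_1\frac{(1-\sigma)(1+4\sigma+\sigma^2)}{\sigma}. \tag{7}
$$

Thus $I=(0,\infty)$, and for $\kappa\ge0$ the reduced gravitational phase space is the whole half-plane $q>0$.

### 2.2 Canonical quantization

Consider first $\omega=-1$. Other fluids are treated in Sec. 4.3. Eq. (6) reads $R(\sigma)=E$, so $\sigma$ is constant and its value is not free. A positive root will be called a *vacuum*. Fix a de Sitter vacuum, $\Lambda>0$, with $J\Delta\neq0$. By (5), the constraint is equivalent to

$$
p^2+\kappa-\Lambda q=0 .
$$

This form is used on the whole half-plane. If the domain in Result 1 is smaller, the extension adds only points off the constraint surface.

The coordinates

$$
x=\tfrac32\ln q,\qquad k=\frac{2qp}{3\hbar} \tag{8}
$$

map the half-plane onto $\mathbb R^2$, with $p\,dq=\hbar k\,dx$. Multiply the constraint by $4q^2/9\hbar^2$ and include a real ordering parameter $\alpha$:

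$$
\mathcal C=k^2+\alpha^2+\gamma r^{4/3}-r^2,\qquad r=\frac{2\sqrt\Lambda}{3\hbar}e^x,\qquad \gamma=\kappa\Big(\frac{2}{3\hbar\Lambda}\Big)^{2/3}. \tag{9}
$$

With $k\mapsto-i\partial_x$, the Wheeler–DeWitt equation is

$$
\varphi''(x)=(\alpha^2+\gamma r^{4/3}-r^2)\,\varphi(x). \tag{10}
$$

The substitution $\varphi=a^{-3\alpha}\psi$ turns (10) into the equation of [14], whose parameters are $\lambda=1-6\alpha$ and $\epsilon=2H$, except that $\hbar$ is replaced by $\hbar/(1+\sigma^2)$. This factor is lost if $b=\sigma a$ is inserted in the Hamiltonian but not in (4). Sec. 4.5 shows that it is needed to reproduce the instanton action.

### 2.3 Boundary conditions

For $\kappa=0$ and any $\alpha$, a basis of solutions is

$$
\varphi_\pm=e^{\pm i\pi\alpha/2}H^{(1,2)}_\alpha(r)=\pm\frac{2}{\pi i}K_\alpha(\mp ir). \tag{11}
$$

For any $\kappa$ and $\alpha=1/3$, the ordering used numerically in [13,14], a basis is

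$$
\varphi_\pm=\sqrt{3/\xi}\;(\mathrm{Ai}\mp i\,\mathrm{Bi})(z-\xi),\qquad \xi=\Big(\frac{3r}{2}\Big)^{2/3},\qquad z=\frac{\kappa}{(\hbar\Lambda)^{2/3}}. \tag{12}
$$

The two bases agree when both apply. Expansion corresponds to $k<0$, and so to $\varphi_-$. For $\varphi=c_+\varphi_++c_-\varphi_-$, the three boundary conditions are

| Boundary condition | $(c_+,c_-)$ |
|---|---|
| Hartle–Hawking | $(1,1)$ |
| Vilenkin | $(0,1)$ |
| Linde | $(1,-1)$ |

The formulas below hold for arbitrary $c_\pm$, so they also cover other phase conventions.

## 3 Deformation Quantization and Wigner Function

### 3.1 Moyal star product

The star product must be built from a canonical pair. In [14], the function $\mathrm{Ai}[(2/\hbar)^{2/3}(p_a^2-\epsilon^2a^4)]$ is obtained by treating $\epsilon^2a^4$ as conjugate to $p_a$. It does not solve the Moyal equation in $(a,p_a)$. Indeed, for a real function $\rho$ of $p_a^2-\epsilon^2a^4$, the imaginary part of that equation reduces to $a\,\partial_{p_a}^3\rho=0$. The Hartle–Hawking case must therefore also be recomputed.

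Here the product is taken in the chart (8):

$$
\star=\exp\Big[\tfrac i2\big(\overleftarrow\partial_x\overrightarrow\partial_k-\overleftarrow\partial_k\overrightarrow\partial_x\big)\Big].
$$

This choice needs neither a wall at $q=0$ nor negative values of $q$. The product is unchanged if $q$ is replaced by a power of itself, since that is a linear canonical map of $(x,k)$. The Wheeler–DeWitt–Moyal equation $\mathcal C\star\rho=0$ reads

$$
\Big[\big(k-\tfrac i2\partial_x\big)^2+\alpha^2\Big]\rho(x,k)+\gamma r^{4/3}\rho\big(x,k+\tfrac{2i}3\big)-r^2\rho(x,k+i)=0. \tag{13}
$$

### 3.2 The Wigner function

The Wigner function is

$$
\rho(x,k)=\frac1\pi\int_{-\infty}^{\infty}\varphi(x+u)\,\overline{\varphi(x-u)}\,e^{-2iku}\,du. \tag{14}
$$

Eq. (13) requires its continuation to complex $k$. The solutions (11) and (12) are entire in $x$, and the standard Bessel and Airy expansions [20] give three bounds.

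- As $\operatorname{Re}x\to-\infty$ in any horizontal strip, $\varphi_\pm=O(e^{c|\operatorname{Re}x|})$ for every $c>|\alpha|$.
- As $\operatorname{Re}x\to+\infty$ with $0\le\pm\operatorname{Im}x\le\pi/2$, $\varphi_\pm=O(e^{-\operatorname{Re}x/2})$.
- In the same limit, $\varphi_\pm$ decays doubly exponentially on and near the line $\operatorname{Im}x=\pm\pi/2$.

For signs $\eta,\eta'$ define

$$
W_{\eta\eta'}(x,k)=\frac1\pi\int_{-\infty-i\eta'\pi/2}^{+\infty+i\eta\pi/2}\varphi_\eta(x+u)\,\varphi_{\eta'}(x-u)\,e^{-2iku}\,du. \tag{15}
$$

The integrand decays doubly exponentially at both ends, so $W_{\eta\eta'}$ is entire in $k$. For real $x,k$ one has $\overline{W_{\eta\eta'}}=W_{-\eta',-\eta}$.

If $|\alpha|<1/2$ and $k$ is real, (14) converges absolutely and the first two bounds allow the contours to be moved to the real axis. Hence

$$
\rho=|c_+|^2W_{+-}+|c_-|^2W_{-+}+c_+\bar c_-W_{++}+\bar c_+c_-W_{--}. \tag{16}
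$$

For $|\alpha|\ge1/2$, (16) is the analytic continuation of (14) in $\alpha$ and is taken as the definition.

After integration by parts in (15), the operator $k-\frac i2\partial_x$ acts as $-\frac i2(\partial_u+\partial_x)$ on the product of wavefunctions. It thus replaces $\varphi_\eta$ by $-i\varphi_\eta'$ and leaves the second factor alone. Likewise, $e^{cx}W(x,k+ic/2)$ is obtained by inserting $e^{c(x+u)}$ in the integrand. So $\mathcal C\star$ applies the operator of (10) to $\varphi_\eta(x+u)$, and every $W_{\eta\eta'}$ solves (13). Since $\rho$ is real, it satisfies $\mathcal C\star\rho=\rho\star\mathcal C=0$ exactly.

## 4 Quantum Cosmology in the Minisuperspace

### 4.1 Exact solution: flat case

For $\operatorname{Re}\zeta>0$ let

$$
\mathcal G(\zeta,k)=\frac1\pi\int_{-\infty}^\infty K_\alpha(\zeta e^u)K_\alpha(\zeta e^{-u})e^{-2iku}\,du .
$$

This is the integral that occurs for the Liouville potential [15], now with real order. Using $\zeta e^{\pm u}$ as integration variables, together with

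$$
\int_0^\infty\tau^{s-1}K_\alpha(\tau)\,d\tau=2^{s-2}\,\Gamma\Big(\frac{s+\alpha}2\Big)\Gamma\Big(\frac{s-\alpha}2\Big),
$$

one finds, for real $k$ and $\operatorname{Re}s>|\alpha|$,

$$
\int_0^\infty\zeta^{2s-1}\mathcal G\,d\zeta=\frac{2^{2s-4}}{2\pi}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\alpha\pm ik}{2}\Big).
$$

Mellin inversion gives $\mathcal G=G(\zeta^4/16)/8\pi$, where $G$ is the Meijer function

$$
G(Y)=G^{4,0}_{0,4}\Big(Y\,\Big|\,\frac{\alpha+ik}2,\frac{\alpha-ik}2,\frac{-\alpha+ik}2,\frac{-\alpha-ik}2\Big).
$$

The contours of $W_{+-}$ and $W_{-+}$ can be taken as the lines $u=v\pm i\pi/2$, with $v$ real. By (11), both Bessel arguments are positive on them. The contour of $W_{++}$ is the one that continues $\mathcal G$ to $\arg\zeta=-\pi/2$. Therefore

$$
W_{\pm\mp}=\frac4{\pi^2}e^{\pm\pi k}\,\mathcal G(r,k),\qquad W_{++}=-\frac4{\pi^2}\,\mathcal G(e^{-i\pi/2}r,k).
$$

Substitution in (16) gives the following.

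**Result 2.** *Let $\kappa=0$ and $Y=r^4/16$. For every de Sitter vacuum with $J\Delta\ne0$ and every real $\alpha$,*

$$
\rho=\frac1{2\pi^3}\Big\{\big(|c_+|^2e^{\pi k}+|c_-|^2e^{-\pi k}\big)G(Y)-2\operatorname{Re}\big[c_+\bar c_-\,G(e^{-2\pi i}Y)\big]\Big\}, \tag{17}
$$

*where $G$ is continued on the Riemann surface of $\ln Y$. In particular,*

$$
\rho_V=\frac{e^{-\pi k}}{2\pi^3}G(Y),\qquad
\rho_{H,L}=\frac1{\pi^3}\Big[\cosh(\pi k)\,G(Y)\mp\operatorname{Re}G(e^{-2\pi i}Y)\Big], \tag{18}
$$

*with the upper sign for Hartle–Hawking and the lower sign for Linde.*

Since $G$ is even in $k$, two exact relations follow:

$$
\rho_V(x,k)=e^{-2\pi k}\rho_V(x,-k),\qquad \rho_H+\rho_L=2\big[\rho_V(x,k)+\rho_V(x,-k)\big].
$$

The first shows that the Vilenkin function does not vanish on the contracting half-plane. It is suppressed there by a factor independent of the ordering and of the couplings.

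### 4.2 Exact solution: curved case

Now let $\alpha=1/3$, with $\kappa$ arbitrary. Write $\varphi=\sqrt{3/\xi}\,f(\xi)$. The function $f(\xi)=\sum_nf_n\xi^n$ is entire, and it is $O(\xi^{-1/4})$ as $\xi\to+\infty$. Its Mellin transform

$$
\mathcal M(s)=\int_0^\infty f(\tau)\tau^{s-1}d\tau,\qquad 0<\operatorname{Re}s<\tfrac14,
$$

is computed first.

Let $A_s(\zeta)=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}\mathrm{Ai}(\zeta+\tau)\,d\tau$. Integration by parts gives $\partial_\zeta A_s=-A_{s-1}$, which extends $A_s(\zeta)$ to an entire function of both variables. By [20, Eq. 9.10.17],

$$
A_s(0)=\frac{3^{-(s+2)/3}}{\Gamma\big((s+2)/3\big)},\qquad\text{and so}\qquad A_s(\zeta)=\sum_{j\ge0}\frac{(-\zeta)^j}{j!}A_{s-j}(0).
$$

Next use $(\mathrm{Ai}\pm i\mathrm{Bi})(y)=2e^{\pm i\pi/3}\mathrm{Ai}(e^{\mp2\pi i/3}y)$, and rotate the corresponding Mellin contour to $\arg\tau=\mp\pi/3$. The large arc does not contribute because $\operatorname{Re}s<1/4$. The result is $\mathcal M(s)=\Gamma(s)B(s)$, with the entire function

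$$
B(s)=2\sum_{j=0}^\infty\frac{z^j}{j!}\,
\frac{c_-e^{i\pi(1+j-s)/3}+c_+e^{-i\pi(1+j-s)/3}}{3^{(s-j+2)/3}\,\Gamma\big((s-j+2)/3\big)}. \tag{19}
$$

For any $\xi>0$, the continuation of $\mathcal M$ to $\operatorname{Re}s<1/4$ is also given by

$$
\mathcal M(s)=\sum_{m\ge0}\frac{f_m\xi^{m+s}}{m+s}+\int_\xi^\infty f(\tau)\tau^{s-1}d\tau. \tag{20}
$$

Comparing residues gives $f_n=(-1)^nB(-n)/n!$.

Now set $s=-3ik$, with $k$ real and nonzero. The halves $u>0$ and $u<0$ of (14) are complex conjugates. With $\tau=\xi e^{2u/3}$,

$$
\rho=\frac{9}{\pi\xi}\operatorname{Re}\mathcal I,\qquad
\mathcal I=\xi^{-s}\int_\xi^\infty f(\tau)\,\overline{f(\xi^2/\tau)}\,\tau^{s-1}d\tau .
$$

Expand the second factor in its Taylor series. Termwise integration is allowed, because the $n$th term is bounded by $|f_n|\xi^n\int_\xi^\infty|f|\,d\tau/\tau$. By (20),

$$
\mathcal I=\sum_n\bar f_n\,\mathcal M(s-n)\,\xi^{2n-s}-\sum_{n,m}\frac{\bar f_nf_m\,\xi^{n+m}}{m-n+s}.
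$$

The double sum converges absolutely, since its denominators have modulus at least $3|k|$. The first sum therefore does too. Complex conjugation followed by $m\leftrightarrow n$ reverses the sign of the double sum, so it is purely imaginary and drops out of $\rho$.

**Result 3.** *For every de Sitter vacuum with $J\Delta\ne0$, every $\kappa$, and $\alpha=1/3$,*

$$
\rho=\frac9{\pi\xi}\operatorname{Re}\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,\overline{B(-n)}\;\Gamma(-n-3ik)\,B(-n-3ik)\;\xi^{2n+3ik}. \tag{21}
$$

*The series converges absolutely for all $\xi>0$ and all real $k\ne0$. The value at $k=0$ is its limit.*

Put $\theta=\pi(1+j-s)/3$. The numerator in (19) is $2\cos\theta$ for Hartle–Hawking, $e^{i\theta}$ for Vilenkin and $-2i\sin\theta$ for Linde. For a closed universe, (21) holds under the barrier, at the turning point and in the classical region.

### 4.3 Exact solution: evolving ratio of scale factors

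Consider the minimal model with $\kappa=0$, $E>0$ and $-1<\omega<1$, a range that includes dust and radiation. Eq. (6) now forces $\sigma$ to vary with $a$. The constraint can still be brought to the form (9). The first step is to integrate over the Hubble variable, in the spirit of Magueijo's connection representation [21].

For $p\neq0$, Eqs. (5) and (7) give $0<\sigma<1$, where $R$ and $H$ are positive. Let $\eta=\operatorname{sgn}p$ and

$$
\mathcal N=a^3R^{1/(1+\omega)},\qquad
Q(\sigma)=\int_0^\sigma\frac{\Delta(\sigma')\,d\sigma'}{3\sigma'H(\sigma')R(\sigma')^{1/(1+\omega)}}. \tag{22}
$$

The integrand is positive. Near $0$ it behaves as $\sigma'^{-3/2+1/(1+\omega)}$, which is integrable because $\omega<1$. Near $1$ it behaves as $(1-\sigma')^{-1/2-1/(1+\omega)}$, which is not integrable. Hence $Q$ is a diffeomorphism from $(0,1)$ onto $(0,\infty)$.

Put $v=\frac23q^{3/2}$ and $P=p/\sqrt q=\eta\sqrt{\Lambda(\sigma)}$, so that $p\,dq=P\,dv$. By (2),

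$$
v\,dP=-\eta\,\frac{a^3\Delta}{3\sigma H}\,d\sigma=-\eta\,\mathcal N\,dQ,
$$

and therefore $dp\wedge dq=\eta\,d\mathcal N\wedge dQ$. In place of (8), define

$$
e^x=\frac{2}{1+\omega}\,Q\,\mathcal N^{(1-\omega)/2},\qquad \hbar k=\frac{2\eta}{1+\omega}\,\mathcal NQ. \tag{23}
$$

Differentiation gives $\hbar\,dk\wedge dx=\eta\,d\mathcal N\wedge dQ$. Thus (23) is a canonical diffeomorphism from $\{q>0,\ p\ne0\}$ onto $\{k\neq0\}$. The omitted line $p=0$ contains no solution with $E>0$.

The constraint (6) is $\mathcal N^{1+\omega}=E$, and (23) gives $\mathcal N^{1+\omega}=\hbar^2k^2e^{-2x}$. It is therefore equivalent to $k^2-r^2=0$, with $r=\sqrt E\,e^x/\hbar$.

**Result 4.** *Quantize the flat minimal model with $-1<\omega<1$ and $E>0$ on the $(x,k)$ plane of (23). For every ordering, its Wigner functions are (17) and (18), with $r=\sqrt E\,e^x/\hbar$.*

Along the classical trajectory, $b/a$ increases from $0$ to $1$ as $r$ goes from $0$ to $\infty$. The chart, and hence the star product, depends on $\omega$. In general relativity, where $R=H^2$ and $dQ=-dR/(3HR^{1/(1+\omega)})$, the same construction gives $e^x\propto a^{3(1-\omega)/2}$, which is the ordinary logarithmic chart.

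### 4.4 Classical limit

In the flat cases the classical trajectory is $k=\pm r$. The limit $r\to\infty$ describes both late times and $\hbar\to0$. Since $\varphi_\pm$ are even in $\alpha$, take $0\le\alpha<1/2$. Hankel's integral [22] gives

$$
\varphi_+=\sqrt{\frac2{\pi r}}\,e^{i(r-\pi/4)}F(r),\qquad
F(r)=\frac1{\Gamma(\alpha+\frac12)}\int_0^\infty e^{-\tau}\tau^{\alpha-1/2}\Big(1+\frac{i\tau}{2r}\Big)^{\alpha-1/2}d\tau .
$$

Here $|F|\le1$ and $F(r)\to1$ as $r\to\infty$. Also $F$ has finite total variation on $(0,\infty)$, because it is an average of reparametrizations of $y\mapsto(1+iy)^{\alpha-1/2}$, which has finite variation. On the real contour,

$$
W_{+-}=\frac2{\pi^2r}\int e^{2i(r\sinh u-ku)}F(re^u)\overline{F(re^{-u})}\,du,
$$

$$
W_{++}=\frac{-2i}{\pi^2r}\int e^{2i(r\cosh u-ku)}F(re^u)F(re^{-u})\,du .
$$

Van der Corput's lemma [23] states that if a real phase $S$ satisfies $|S''|\ge\delta$ on an interval, then

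$$
\Big|\int e^{iS}h\Big|\le8\,\delta^{-1/2}\big(\sup|h|+\operatorname{Var}h\big).
$$

Both amplitudes above have supremum and variation bounded independently of $r$. For $W_{++}$ one can take $\delta=2r$, so $W_{++}=O(r^{-3/2})$ uniformly in $k$.

In $W_{+-}$ put $u=r^{-1/3}w$ and $y=2(r-k)/r^{1/3}$. The phase becomes

$$
yw+2r\big[\sinh(r^{-1/3}w)-r^{-1/3}w\big],
$$

whose second derivative has modulus at least $2|w|$. The region $|w|>L$ thus contributes $O(L^{-1/2})$ to the $w$ integral, uniformly in $r$ and $y$. The same bound holds for the tails of $\int e^{i(yw+w^3/3)}dw=2\pi\mathrm{Ai}(y)$.

On $|w|\le L$ the difference of the two integrands tends to zero uniformly in $w$ and $y$. Let $r\to\infty$ and then $L\to\infty$. Together with $W_{-+}(x,k)=W_{+-}(x,-k)$, this gives the following.

**Result 5.** *For $|\alpha|<1/2$, the Wigner functions of Results 2 and 4 satisfy*

$$
\lim_{r\to\infty}\ \sup_{k\in\mathbb R}\ \bigg|\,r^{4/3}\rho-\frac4\pi\sum_\pm|c_\pm|^2\,\mathrm{Ai}\Big(\frac{2(r\mp k)}{r^{1/3}}\Big)\bigg|=0. \tag{24}
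$$

The Airy profile is the one expected from Berry's semiclassical theory [24]. Since (24) is uniform in $k$, it also locates the global maximum at fixed $r$. The maximum of $\mathrm{Ai}$ is at $-1.0188\ldots$, so the highest peak lies at

$$
|k|=r+(0.509\ldots)\,r^{1/3}+o(r^{1/3}).
$$

It occurs on the expanding branch for Vilenkin, and on both branches for Hartle–Hawking and Linde. In this chart, all three functions are therefore asymptotically peaked on the classical trajectory. This includes the Linde function, for which the plots of [14] suggested otherwise. The Hartle–Hawking and Linde functions differ by $O(r^{-1/6})$ relative to the peak height. The negative Airy fringes persist in all three cases.

### 4.5 Boundary conditions and the graviton mass

A general HR model can have several vacua for the same $E$. To compare them, take $\omega=-1$, $\kappa=1$ and $\alpha=1/3$. Following [8], normalize the wavefunction at zero size independently of the vacuum, $f(0)=1$. Weight each vacuum by the conserved current of its expanding component $f_-=c_-(\mathrm{Ai}+i\mathrm{Bi})(z-\xi)$.

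The Airy Wronskian gives $j=\hbar|\operatorname{Im}(\bar f_-\partial_qf_-)|=|c_-|^2/(\pi\sqrt z)$. Therefore

$$
j_H=\frac1{4\pi\sqrt z\,\mathrm{Ai}^2(z)},\qquad
j_V=\frac1{\pi\sqrt z\,[\mathrm{Ai}^2(z)+\mathrm{Bi}^2(z)]},\qquad
j_L=\frac1{4\pi\sqrt z\,\mathrm{Bi}^2(z)}, \tag{25}
$$

with $z=(\hbar\Lambda)^{-2/3}$.

For small $\hbar\Lambda$, $j_H\sim e^{4/(3\hbar\Lambda)}$ and $j_V\sim e^{-4/(3\hbar\Lambda)}$. In natural units $\hbar=1/(6\pi^2M_g^2)$, so the exponent is $8\pi^2M_g^2(1+\sigma^2)/H^2$. This is the magnitude of the instanton action in [10, Eq. (42)], an independent check of the factor $1+\sigma^2$ found in Sec. 2.2.

For $z\ge0$, $\mathrm{Bi}$ is positive and increasing. The function $\mathrm{Ai}^2+\mathrm{Bi}^2$ is convex there by the Airy equation, and has positive derivative at $0$. Hence $j_V$ and $j_L$ increase strictly with $\Lambda$.

The function $\mathrm{Ai}'^2-z\mathrm{Ai}^2$ has derivative $-\mathrm{Ai}^2$ and vanishes at infinity, so it is positive. Since $\mathrm{Ai}'<0<\mathrm{Ai}$, this gives $\mathrm{Ai}'/\mathrm{Ai}<-\sqrt z$. Thus $\sqrt z\,\mathrm{Ai}^2$ decreases for $z^{3/2}\ge1/4$, and $j_H$ decreases strictly with $\Lambda$ for $\hbar\Lambda\le4$.

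It remains to order the vacua by $\Lambda$. Since $(U+\sigma V)'=4V$,

$$
\Phi(\sigma)=\frac{E+U+\sigma V}{(1+\sigma^2)^2}\qquad\text{satisfies}\qquad \Phi'=\frac{4\sigma(R-E)}{(1+\sigma^2)^3}.
$$

The vacua are exactly the critical points of $\Phi$ on $\sigma>0$. At each of them, by (2),

$$
\Phi=\Lambda,\qquad \Phi''=-\frac{4\Delta}{(1+\sigma^2)^3}. \tag{26}
$$

Vacua that satisfy the Higuchi bound are therefore local maxima of $\Phi$, and those that violate it are local minima. Between consecutive vacua $\Phi$ is strictly monotonic. So, if there are at least two vacua, each one with $\Delta<0$ has a neighbor with larger $\Lambda$, and each one with $\Delta>0$ has a neighbor with smaller $\Lambda$.

**Result 6.** *Suppose the model has at least two vacua, all with $J\Delta\neq0$, and use the weights (25).*

*(a) If there is a de Sitter vacuum, every de Sitter vacuum of largest Vilenkin or Linde weight satisfies $m_{\rm eff}^2>2H^2$.*

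*(b) If all vacua have $0<\hbar\Lambda\le4$, every vacuum of largest Hartle–Hawking weight satisfies $m_{\rm eff}^2<2H^2$.*

An example is $\beta_1=\beta_4>0$ with the other couplings and $E$ equal to zero. Its vacua solve $\sigma^3-3\sigma^2+1=0$. One lies in $(0,1)$, the other in $(2,3)$, and both are de Sitter. For small $\hbar\beta_1$, the tunneling condition favors the first. The no-boundary condition favors the second, which has a Higuchi ghost.

## 5 Conclusions

Away from the Higuchi bound, the dynamical branch of FLRW bigravity has one gravitational canonical pair, $q=a^2+b^2$ and $p=-\dot a/N$. This holds for all couplings, curvatures and matter minimally coupled to $g$. It replaces the constant-ratio ansatz and yields a Wheeler–DeWitt equation that agrees with the known instanton action.

The Hartle–Hawking, Vilenkin and Linde Wigner functions are given by (18) in flat space and by (21) for any curvature, and they solve the Wheeler–DeWitt–Moyal equation exactly. The flat formulas extend to the minimal model with dust or radiation, where the two metrics are not proportional. In flat space, the three functions have the same classical limit on the expanding branch. In closed models with several de Sitter vacua, the boundary conditions favor vacua on opposite sides of the Higuchi bound.

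These results are confined to minisuperspace, with the second-class constraints solved before quantization and the algebraic branch $J=0$ excluded. Wigner functions depend on the canonical chart, so (18) and (21) are not evaluations of the truncated integrals plotted in [13,14]. Result 6 depends on the stated normalization of the vacua. Explicit formulas in curved space for other orderings or other fluids remain open.
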